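\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,enumitem,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{innerthm}{Theorem}
\newenvironment{maintheorem}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{maincorollary}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Far}{\mathscr{F}}
\newcommand{\cA}{\mathcal{A}}
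\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\setlist[enumerate]{leftmargin=24pt,itemsep=0pt,topsep=2pt,label=\emph{(\roman*)}}

\title{\bf\Large Undecidability of local convergence criteria for Gaussian and Eisenstein integer continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can decide whether forbidding a given finite set of words forces a Gaussian integer continued fraction to converge. Short, Stanier, van Son, and Zabolotskii classified the optimal reversible restrictions of this type of length two; it follows from our result that no algorithm can list the optimal restrictions of all lengths. When only finitely many coefficients are permitted, we show that the problem is undecidable even for restrictions on pairs of consecutive coefficients. The same results hold over the Eisenstein integers. The proofs use paths in the Farey graph and the Cannon--Thurston map of an arithmetic punctured torus bundle.
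\end{abstract}

\section{Introduction}

A complex continued fraction converges whenever each of its coefficients has modulus at least $2$. For integer or Gaussian integer coefficients, this test forbids finitely many values, and sharper tests can be obtained by forbidding blocks of consecutive coefficients instead. Short, Stanier, van Son, and Zabolotskii \cite{SSSZ} recently began a systematic search for the best tests of this kind, which they call minimal exclusion sets. Our aim is to show that over the Gaussian and Eisenstein integers this search cannot be completed: there is not even an algorithm to recognise a valid test.

We work with negative continued fractions
\[
[b_0,b_1,\dotsc]=b_0-\cfrac{1}{b_1-\cfrac{1}{b_2-\dotsb}}\,,
\]
with coefficients in a ring $R$, which is $\Z$, $\Z[i]$, or $\Z[\omega]$, where $\omega=e^{2\pi i/3}$. Convergence is taken in the Riemann sphere $\Chat$.

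Over $\Z$, the theory is well developed. Katok and Ugarcovici \cite{KaUg} gave a test involving pairs of coefficients, and Short and Stanier \cite{ShSt} gave necessary and sufficient conditions for convergence. The eighteen optimal finite tests of length two are found in \cite{SSSZ}. Over $\Z[i]$, there are tests arising from the parabola theorems (see \cite{LoWa}) and a test due to Dani and Nogueira \cite{DaNo}. It is proved in \cite[Theorem~D]{SSSZ} that there are precisely two optimal finite reversible tests of length two, and the authors ask for the corresponding classification over $\Z[\omega]$.

We recall the terminology of \cite{SSSZ}. A \emph{word} is a finite sequence of elements of $R$, its \emph{letters}, and a \emph{substring} is a block of consecutive letters. Given a set of words $X$, we say that a word or continued fraction is \emph{$X$-free} if none of its substrings lies in $X$. The \emph{twists} of $(b_0,b_1,b_2,\dotsc)$ are the sequences $(ub_0,u^{-1}b_1,ub_2,\dotsc)$, where $u$ is a unit. The set $X$ is \emph{symmetric} if it contains the word $0$ and is closed under twists and complex conjugation, and it is \emph{reversible} if it is closed under reversing words. It is \emph{without redundancy} if none of its words is a proper substring of another. The \emph{length} of $X$ is the supremum of the lengths of its words.

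\begin{definition}
An \emph{exclusion set} over $R$ is a symmetric set $X$ without redundancy such that every $X$-free continued fraction over $R$ converges.
\end{definition}

This is equivalent to the definition in \cite{SSSZ}, since a continued fraction converges if and only if any one of its tails does. Over $\Z$, one can decide whether a finite set is an exclusion set (we explain why at the end of Section~\ref{sec:finite}). Our first main result is that this fails over the other two rings.

\begin{maintheorem}{A}\label{thmA}
Let $R$ be $\Z[i]$ or $\Z[\omega]$. There is no algorithm that decides whether a finite set of words is an exclusion set over $R$. More precisely, for each recursively enumerable set $W$ of nonnegative integers there is a computable sequence $X_0,X_1,\dotsc$ of finite, symmetric, reversible sets without redundancy such that $X_n$ is an exclusion set over $R$ if and only if $n\notin W$.
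\end{maintheorem}

In particular, the finite exclusion sets are not recursively enumerable. Hence no method of proving convergence that supplies mechanically checkable certificates, such as the nested discs used in \cite{SSSZ}, can account for them all.

For finite symmetric sets without redundancy, we write $X\preceq Y$ if each word of $X$ has a substring in $Y$. This agrees with the order on finite exclusion sets in \cite{SSSZ}. A finite exclusion set is \emph{minimal} if it is minimal among the finite exclusion sets of the same length, and minimal reversible exclusion sets are defined likewise. The next result says that \cite[Theorem~D]{SSSZ} has no effective extension to all lengths.

\begin{maincorollary}{B}\label{corB}
Let $R$ be $\Z[i]$ or $\Z[\omega]$. There is no algorithm that, given $L$, lists the minimal exclusion sets over $R$ of length $L$, even if it is allowed to run for ever. The same is true of the minimal reversible exclusion sets.
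\end{maincorollary}

The sets $X_n$ have unbounded length. Our second main result concerns infinite sets of length two. We say that a set of words has \emph{finite alphabet} if it contains all but finitely many words of length one. If such a set has length two and is without redundancy, then it is specified by the finite lists of letters and pairs that it permits.

\begin{maintheorem}{C}\label{thmC}
Let $R$ be $\Z[i]$ or $\Z[\omega]$. There is no algorithm that decides whether a symmetric set without redundancy, of length two and with finite alphabet, is an exclusion set over $R$. In particular, given a finite set $P\subset R^2$, it is undecidable whether every continued fraction with $(b_n,b_{n+1})\in P$ for all $n$ converges.
\end{maintheorem}

We prove Theorem~\ref{thmA} by constructing paths in the Farey graph of $R$. The group $\PGL_2(R)$ is commensurable with the fundamental group of a punctured torus bundle, and the fibration assigns an integer depth to each element of that group. Our paths travel along the axis of a loxodromic transformation and then attempt to return at a great depth. The depth acts as the register of a counter machine, and a path can close up only if the machine halts.

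The idea of storing counters in the discrepancy between two paths that are forced to run side by side is familiar from the work of Lohrey and Steinberg \cite{LoSt} on right-angled Artin groups; see also Kazachkov \cite{Ka}. Quartz, Shevchenko, De Sterck, and Liu \cite{QSDL} have recently simulated counter machines by $2\times2$ integer matrices, using determinants that are not units. Those results concern finite products. Much of our work lies elsewhere: when the machine does not halt, we must prove that \emph{every} permitted continued fraction converges. This includes those that simulate the machine incorrectly or for ever, and those with large coefficients, over which a finite set of words has no control. For this we use the Cannon--Thurston map \cite{CaTh}, which was constructed for punctured torus groups by McMullen \cite{Mc}.

For the rest of the paper, $R$ is $\Z[i]$ or $\Z[\omega]$, unless stated otherwise.

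\section{Paths in the Farey graph}\label{sec:farey}

In this section we prove four elementary lemmas. Let $\K$ be the field of fractions of $R$. The \emph{Farey graph} $\Far$ has vertex set $\K\cup\{\infty\}$, and reduced fractions $p/q$ and $r/s$ are adjacent if $ps-qr$ is a unit. The group $\Gamma=\PGL_2(R)$ acts transitively on directed edges, and we write $\Gamma^*$ for the group generated by $\Gamma$ and complex conjugation. The neighbours of $\infty$ are the elements of $R$, so the neighbours of any vertex accumulate only at that vertex.

The convergents of $[b_0,b_1,\dotsc]$ are $V_j=A_j/B_j$, where $(A_{-1},B_{-1})=(0,-1)$, $(A_0,B_0)=(1,0)$, and
\[
(A_{j-1},B_{j-1})+(A_{j+1},B_{j+1})=b_j(A_j,B_j).
\]
The \emph{path of} a word $w=(b_0,\dots,b_n)$ is $\langle V_{-1},V_0,\dots,V_{n+1}\rangle$. Note that it begins with $0$ and $\infty$, and ends at the value $[w]$. Thus it is closed if and only if $[w]=0$.

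Every finite path in $\Far$ with at least three vertices is the image under an element of $\Gamma$ of the path of a word. That word is unique up to twists, and we call it a \emph{word of} the path. Reversing or conjugating a path reverses or conjugates its words. The letters correspond to the interior vertices, and the letter at a vertex that lies between reduced fractions $p/q$ and $r/s$ has modulus $|ps-qr|$.

By a \emph{domain} we mean a nonempty connected open subset of $\Chat$. Removing a countable, relatively closed subset from a domain leaves a domain. The first lemma is a local form of the well-known connectivity of $\Far$ (for which see, for example, \cite{NNT}).

\begin{lemma}\label{lem:connected}
The vertices in any domain $U$ span a connected subgraph of $\Far$.
\end{lemma}
\begin{proof}
Let $\kappa=3/4$. Given $z\in\C$, put $z_0=z$, choose $b_j\in R$ with $|b_j-z_j|<\kappa$, and put $z_{j+1}=1/(b_j-z_j)$, stopping if $b_j=z_j$. For $j\geq1$ we have $|A_j-B_jz|=\prod_{k<j}|b_k-z_k|<\kappa^j$, so $B_j\neq0$ and $|V_j-z|<\kappa^j$. If $z\in\K$, then this expansion terminates at $z$.

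It suffices to show that each $p\in U$ has a neighbourhood whose vertices all lie in one component of the subgraph. If $p$ is a vertex, then we can assume that $p=\infty$, and the expansion of any $z\in\K$ of large enough modulus joins $\infty$ to $z$ within $U$. Otherwise, choose $j\geq 1$ such that $U$ contains the disc of radius $2\kappa^j$ about $p$. If $z\in\K$ is close enough to $p$, then the first $j$ coefficients of a fixed expansion of $p$ also begin an expansion of $z$. The convergents $V_j,V_{j+1},\dots,z$ then lie in that disc, and $V_j$ does not depend on $z$.
\end{proof}

A \emph{flag} is a simple path $\langle v_{-2},v_{-1},v,v_1,v_2\rangle$, whose vertices do not all lie on one circle of $\Chat$, in which $v_{-2}$ is adjacent to $v$ and $v_2$ is not. Its \emph{size} is the modulus of the letter at $v$. We will use flags to record information in the coefficients of a continued fraction.

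\begin{lemma}\label{lem:flag}
Let $U$ be a domain, and let $x$ and $y$ be distinct vertices outside $U$, each with infinitely many neighbours in $U$. Then there are a countable compact set $Z\subset U$ and simple paths $P_1,P_2,\dotsc$ from $x$ to $y$, with interior vertices in $Z$, such that
\begin{enumerate}
\item all the paths $P_n$ have the same first edge and the same last edge;
\item $P_n$ contains a flag whose size tends to $\infty$ with $n$, and the letters at all vertices other than the centre of this flag are bounded independently of $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We can assume that $\infty\in U$. Choose an integer $m$, a nonreal $w\in R$, and a neighbour $w'\notin R\cup\{\infty\}$ of $w$ such that the compact set $Z_0=\{\infty,w,w',m,m+1,\dotsc\}$ lies in $U$. Only finitely many neighbours of $x$ or $y$ lie in $Z_0$. By Lemma~\ref{lem:connected}, there is a simple path through $U$ from $x$ to $m$ that meets $Z_0$ only at $m$. Likewise there is a second one, disjoint from the first, from $w'$ to $y$ that meets $Z_0$ only at $w'$. We obtain $P_n$ by joining them with $\langle m,m+1,\dots,m+n,\infty,w,w'\rangle$. The flag is centred at $\infty$ and has size $|m+n-w|$.
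\end{proof}

The next two lemmas deal with large coefficients. Fix a positive integer $C$. We call a letter \emph{large} if its modulus exceeds $2C+3$. A word is \emph{$C$-bounded} if $|1/[v]|\leq C$ for every nonempty substring $v$ of the word or its reversal.

\begin{lemma}\label{lem:large}
Suppose that each substring of $[b_0,b_1,\dotsc]$ with no large letters is $C$-bounded. Then every substring is $(C+1)$-bounded. If infinitely many letters are large, then the continued fraction converges.
\end{lemma}
\begin{proof}
Let $w$ be $C$-bounded or empty. The recurrence for the convergents gives
\[
\frac1{[w,z]}=\lambda+\frac{1}{A^2(z-\lambda')},
\]
where $A\in R\setminus\{0\}$, and $\lambda$ and $\lambda'$ are the reciprocals of the values of $w$ and its reversal (both $0$ if $w$ is empty). Let $\Delta=\{z:|z|\geq C+2\}\cup\{\infty\}$. On $\Delta$, the last term has modulus at most $1/2$. Hence, if $b$ is large, then $T(z)=[b,w,z]$ maps $\Delta$ into a disc of radius $1/2$ within $\Delta$, and $|T(z)-T(z')|\leq|z-z'|/4$ for finite $z,z'\in\Delta$.

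It follows that a substring that begins with a large letter has its value in $\Delta$. Any substring therefore has value $[w,z]$, with $w$ as above and $z\in\Delta$, and $|1/[w,z]|\leq C+1/2$. The same applies to reversals. For the last assertion, we can assume that $b_0$ is large. Then there are maps $T_1,T_2,\dotsc$ of the above form such that, for each $j$, all but finitely many convergents lie in $T_1\dotsb T_j(\Delta)$, which has diameter at most $4^{1-j}$.
\end{proof}

The last lemma is a variant of \cite[Lemma~3.1]{SSSZ}.

\begin{lemma}\label{lem:loop}
Let $s$ be a word with $[s]=0$, and suppose that $|1/[s']|\leq C$, where $s'$ is $s$ without its last letter. Then there are large letters $N_1,N_2,\dotsc$ of modulus at most $4C+4$ such that $[N_1,s,N_2,s,\dotsc]$ diverges.
\end{lemma}
\begin{proof}
The map $z\mapsto-1/[s,z]$ belongs to $\Gamma$ and fixes $\infty$, so it equals $uz+y$, where $u$ is a unit and $y=-1/[s']\in R$. Let $m=3C+4$ and $N_j=(-u)^{1-j}m-y$. Then $[N_1,s,\dots,N_j,s,z]$ equals $u^jz$ for even $j$ and $u^jz+m$ for odd $j$. Taking $z=\infty$ and $z=N_{j+1}$, we obtain one subsequence of convergents equal to $\infty$ and another that is bounded.
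\end{proof}

\section{A monoid of M\"obius transformations}\label{sec:monoid}

In this section and the next, $F$ is the free group on $a$ and $b$, and we write $A=a^{-1}$ and $B=b^{-1}$. The automorphisms
\[
\alpha\colon(a,b)\mapsto(a,ab)\quad\text{and}\quad\beta\colon(a,b)\mapsto(ab,b)
\]
both fix the commutator $\mu=aBAb$. Let $\phi=\alpha^2\beta^2$ if $R=\Z[i]$ and $\phi=(\alpha\beta)^4$ if $R=\Z[\omega]$, and define
\[
G=\langle F,t\mid t^{-1}ft=\phi(f)\text{ for }f\in F\rangle.
\]
The \emph{depth} is the homomorphism $d\colon G\to\Z$ with $d(t)=1$ and $d(F)=0$.

We need two known results. First, $G$ is the fundamental group of the once-punctured torus bundle with monodromy $\mathsf{L}^2\mathsf{R}^2$ or $(\mathsf{LR})^4$, the latter being a cyclic cover of the figure-eight knot complement. These are arithmetic hyperbolic manifolds with invariant trace field $\K$; see Bowditch, Maclachlan, and Reid \cite{BMR}, and \cite{MaRe} for background. We can therefore identify $G$ with a torsion-free discrete subgroup of $\PGL_2(\K)$ that is commensurable with $\Gamma$. The elements $\mu$ and $t$ are parabolic, and they generate the stabiliser of a point $p\in\Chat$. Any element of $F$ with nonzero image in the abelianisation of $F$ is loxodromic.

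Second, let $\partial F$ be the space of infinite reduced words in $a,b,A,B$. The group $G$ acts on $\partial F$, with $t$ acting as $\phi^{-1}$. McMullen \cite{Mc} proved that there is a continuous $F$-equivariant map from the circle at infinity of the hyperbolic punctured torus onto the limit set of $F$, which here is $\Chat$. Composing it with the usual coding of that circle by $\partial F$ (see \cite{Fl}), we obtain a continuous $F$-equivariant surjection
\[
\theta\colon\partial F\to\Chat.
\]
If $f\in F$ is loxodromic, then $\theta$ sends $f^\infty=\lim f^n$ to the attracting fixed point of $f$. Such points $f^\infty$ are dense in $\partial F$, so $\theta$ is $G$-equivariant. In particular, $\theta$ sends each fixed point of $t$ to $p$.

We regard $\Chat$ as the boundary of the ball model of hyperbolic space, with centre $o$, and we measure diameters in the Euclidean metric of the ball. For $S\subset G$, let $\Lambda(S)\subset\Chat$ be the set of accumulation points of $S(o)$. We will use three standard consequences of discreteness.
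\begin{enumerate}[label=(D\arabic*),leftmargin=32pt]
\item Any sequence of distinct elements $g_n$ of $G$ has a subsequence along which $g_n(o)\to\zeta$ and $g_n^{-1}(o)\to\zeta'$, for some $\zeta,\zeta'\in\Chat$, and then $g_n\to\zeta$ locally uniformly on $\Chat\setminus\{\zeta'\}$.
\item If $E,E'\subset\Chat$ are compact sets disjoint from $\Lambda(S)$ and $\Lambda(S^{-1})$, respectively, then $g(E')$ meets $E$ for only finitely many $g\in S$.
\item If $\gamma\in G$ is loxodromic and the cosets $g_n\langle\gamma\rangle$ are distinct, then the diameter of the image under $g_n$ of the axis of $\gamma$ tends to $0$.
\end{enumerate}
Since $a(p)\neq p$, it follows from (D1) that
\begin{equation}\label{eq:limitset}
\Lambda(S)\subset\overline{S(p)}\quad\text{whenever } Sa\subset S\text{ or }SA\subset S.
\end{equation}

Let $\Sigma=\{a,b,\mu,t,t^{-1}\}$, let $M$ be the submonoid of $G$ generated by $\Sigma$, and let $M_0$ be the submonoid generated by $a$, $b$, and $\mu$. We call a finite sequence in $\Sigma$ a \emph{$\Sigma$-word}, and we use the same symbol for its product in $G$. Products of $a$, $b$, and $aBAb$ are reduced words, in which the letters $B$ locate the factors $\mu$, so $M_0$ is a free monoid. If $w$ is a $\Sigma$-word of depth $0$, then, for all large $h$,
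\begin{equation}\label{eq:flatten}
\phi^h(w)=\phi^{h_1}(s_1)\dotsb\phi^{h_n}(s_n)\in M_0,
\end{equation}
where $s_1,\dots,s_n$ are the letters of $w$ other than $t^{\pm1}$, and each $h_j\geq0$. Finally, we define $\gamma_0=a\mu$, which is loxodromic.

\begin{lemma}\label{lem:sync}
\leavevmode
\begin{enumerate}
\item A $\Sigma$-word that contains $a$ or $b$ is not the identity in $G$.
\item Let $w_1,\dots,w_n$ be $\Sigma$-words, each of which ends with $\mu$ and contains no other $\mu$. If $w_1\dotsb w_n=t^{-k}\gamma_0^mt^l$, then $m=n$ and $w_j=t^{-k_{j-1}}\gamma_0t^{k_j}$, for integers $k=k_0,k_1,\dots,k_n=l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:flatten}. For (ii), let $k_j=k+d(w_1\dotsb w_j)$ and $f_j=t^{k_{j-1}}w_jt^{-k_j}$, so that $f_1\dotsb f_n=\gamma_0^m$. For large $h$, each $\phi^h(f_j)$ is a word in $a$ and $b$ followed by $\mu$, and the product of these elements is $(\phi^h(a)\mu)^m$. Since $M_0$ is free, we have $m=n$ and $\phi^h(f_j)=\phi^h(\gamma_0)$ for each $j$.
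\end{proof}

The interval $J$ in the next lemma is of the kind that Cannon and Dicks \cite{CaDi} used to construct fractal tessellations of the plane from $\theta$.

\begin{lemma}\label{lem:order}
There are a closed set $J\subset\partial F$ and a point $\xi\in J$ fixed by $t$ such that
\begin{enumerate}
\item $gJ\subset J$ for all $g\in M$;
\item $s_1\dotsb s_n\xi$ converges, for every sequence $s_1,s_2,\dotsc$ in $\Sigma$;
\item boundedly many letters cancel in the products $w\eta$, for $w\in M_0$ and $\eta\in J$.
\end{enumerate}
The same holds, for another $J$ and $\xi$, with $\Sigma^{-1}$, $M^{-1}$, and $M_0^{-1}$ in place of $\Sigma$, $M$, and $M_0$.
\end{lemma}
\begin{proof}
We order $\partial F$ lexicographically, as follows. First letters are compared by $a<b<A<B$. The three letters that can follow a letter $s$ are compared by the order in which they follow $s^{-1}$ in the cycle $(a,b,A,B)$. Monotone sequences converge, and the least element is $\mu^\infty$. The associated circular order is the planar order of the ends of the universal cover of a spine of the punctured torus. It is therefore preserved by $F$, and also by $\alpha$ and $\beta$, which are induced by Dehn twists. Since $\mu$ and $t$ fix $\mu^\infty$, they preserve the linear order.

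We have $\alpha^{-1}\colon(A,b)\mapsto(A,Ab)$ and $\beta^{-1}\colon(A,b)\mapsto(bA,b)$. Hence $\phi^{-1}(A)$ and $\phi^{-1}(b)$ are words in $A$ and $b$ that contain both letters and begin with the same letter. Iterating $\phi^{-1}$ on that letter gives an infinite word $\xi$ in $A$ and $b$ with $t\xi=\xi$. Let $J=\{\eta:\eta\leq\xi\}$.

We claim that each $s\in\Sigma$ maps $J$ into itself, preserving its order. This is clear for $t^{\pm1}$, and it holds for $\mu$ because $\mu\xi$ begins with $a$. Let $s\in\{a,b\}$. Then $s^{-1}\mu^\infty$ begins with $B$, so the circular interval $sJ$ does not contain $\mu^\infty$, and hence $s$ preserves the order of $J$. It remains to check that $s\xi\leq\xi$. Words in $A$ and $b$ have the ordinary lexicographic order with $b<A$, so $b\xi\leq\xi$. If $\xi$ begins with $b$, then $a\xi<\xi$, and if $\xi=A\xi'$, then $a\xi=\xi'\leq A\xi'$. This proves the claim. Part (i) follows, as does (ii), because the sequence in (ii) is nonincreasing.

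For (iii), suppose that $\xi$ begins with $A^kb$, where $k\geq0$. Then each $\eta\in J$ begins with $a$ or with $A^jb$, for some $j\leq k$. Since $\mu$ ends with $b$, at most $k$ letters of $w$ cancel.

Finally, the automorphism $\iota\colon(a,b)\mapsto(B,A)$ is an involution that satisfies $\iota(\mu)=\mu^{-1}$ and $\iota\alpha\iota=\beta$. We have used only that $\phi$ is a product of copies of $\alpha$ and $\beta$ in which both occur. So we can apply the argument to $\iota\phi\iota$ and transport the result by $\iota$.
\end{proof}

We call a $\Sigma$-word \emph{$r$-sparse} if any two letters $t^{\pm1}$ in it are separated by at least $r$ other letters.

\begin{lemma}\label{lem:converge}
\leavevmode
\begin{enumerate}
\item If $s_1,s_2,\dotsc$ is a sequence in $\Sigma$ in which letters from $\{a,b\}$ occur with bounded gaps, then both $s_1\dotsb s_n(o)$ and $s_1^{-1}\dotsb s_n^{-1}(o)$ converge to points of $\Chat$.
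\item Let $\varepsilon>0$. If $r$ is large enough, then $\Lambda(wM)$ and $\Lambda(w^{-1}M^{-1})$ have diameter less than $\varepsilon$ for every $r$-sparse $\Sigma$-word $w$ of length $2r$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part we prove the first assertion; the second follows in the same way from the last statement of Lemma~\ref{lem:order}.

Let $g_n=s_1\dotsb s_n$. By Lemma~\ref{lem:sync}(i), no element occurs infinitely often in this sequence. By Lemma~\ref{lem:order}, $g_n(p)=\theta(g_n\xi)$ converges to a point $\zeta$. Along those $n$ with $s_{n+1}\in\{a,b\}$, the images under $g_n$ of the two distinct points $p$ and $s_{n+1}(p)$ tend to $\zeta$, so $g_n(o)\to\zeta$, by (D1). The remaining points $g_n(o)$ lie within a bounded hyperbolic distance of these, which proves (i).

For (ii), observe that $w$ begins with $v$ or $ut^{\pm1}v$, where $u,v\in M_0$ and $v$ has length $r$. Since $ut^{-1}v=u\phi(v)t^{-1}$ and $utv=t\phi(u)v$, the set $wJ$ lies in $v'J$ or $tv'J$, for some $v'\in M_0$ of length at least $r$. By Lemma~\ref{lem:order}(iii) and uniform continuity, the diameter of $\theta(wJ)$ tends to $0$ as $r\to\infty$, uniformly in $w$. This set contains $\Lambda(wM)$, by \eqref{eq:limitset}.
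\end{proof}

\begin{lemma}\label{lem:thin}
The set $\Lambda(\langle\gamma_0\rangle M)$ is nowhere dense.
\end{lemma}
\begin{proof}
By the Perron--Frobenius theorem, there is a homomorphism $\ell\colon F\to\mathbb{R}$ with $\ell(a),\ell(b)>0$ and $\ell\circ\phi=\lambda\ell$, where $\lambda>1$. Let $c_0$ be a bound for $|\ell|$ on subwords of $\mu$, $\phi^{-1}(a)$, and $\phi^{-1}(b)$, and let $c=2c_0\lambda/(\lambda-1)$. Let $Y$ be the set of reduced words all of whose subwords satisfy $\ell\geq-c$. Then $M_0\subset Y$. If $f\in Y$, then each subword of the reduced form of $\phi^{-1}(f)$ is equal in $F$ to a subword of the unreduced form, so it satisfies $\ell\geq-c/\lambda-2c_0=-c$. Hence $\phi^{-1}(Y)\subset Y$, and \eqref{eq:flatten} shows that $M\cap F\subset Y$.

Consequently, the powers of $A$ that occur in elements of $M\cap F$ are bounded. The same is then true of the closure $\Omega$ of the set
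\[
\langle\gamma_0\rangle M\mu^\infty=\langle\gamma_0\rangle(M\cap F)\mu^\infty,
\]
so $\Omega$ contains no point $fA^\infty$ with $f\in F$. Now, $A^\infty$ is the only preimage of $\theta(A^\infty)$. Indeed, if $\eta$ were another, then $\theta(a^\infty)=\lim\theta(a^n\eta)=\theta(A^\infty)$, whereas $a$ is loxodromic. Therefore the closed set $\theta(\Omega)$ misses the $F$-orbit of $\theta(A^\infty)$, which is dense in $\Chat$. The result follows, because $\Lambda(\langle\gamma_0\rangle M)\subset\theta(\Omega)$, by \eqref{eq:limitset}.
\end{proof}

\section{Counter machines}\label{sec:machines}

In this section we use the integers $k_j$ of Lemma~\ref{lem:sync} to simulate a computation. The first task is to multiply them by rational numbers.

Let $(\rho,\nu)=(-1,2)$ if $R=\Z[i]$ and $(\rho,\nu)=(\omega,3)$ if $R=\Z[\omega]$. Define a homomorphism $\Psi$ from $F$ to the affine group of $\C$ by $\Psi(a)(z)=\rho z$ and $\Psi(b)(z)=z+1$. Then
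\[
\Psi(\phi(a))(z)=\rho(z+\nu)\quad\text{and}\quad\Psi(\phi(b))(z)=z+1.
\]
For $\Z[i]$, this holds because $\phi(a)=a(a^2b)^2$ and $\phi(b)=a^2b$. For $\Z[\omega]$, we have $\alpha\beta\colon(a,b)\mapsto(a^2b,ab)$, and four applications of this substitution give in turn the pairs of maps
\[
(\omega^2z+\omega^2,\ \omega z+\omega),\quad(\omega^2z+\omega^2-1,\ z-\omega),\quad(\omega z+2\omega,\ \omega^2z+\omega^2-2),\quad(\omega z+3\omega,\ z+1).
\]
Hence $\Psi$ extends to $G$, with $\Psi(t)$ the translation by $\nu\rho/(\rho-1)\neq0$. After conjugating $\Psi$ by an affine map over $\K$, we can assume that $\Psi(t)(z)=z+1$ and $\Psi(\gamma_0)(z)=\rho z$.

For a positive rational $x$, let $\delta=(x-1)/(1-x\Re\rho)$, so that $|\delta|\leq|x-1|$ and $1+\delta=x(1+\delta\Re\rho)\neq0$. We define
\[
\chi_x(g)=d(g)+\delta\Re\bigl(\Psi(g)(0)\bigr).
\]
For $s\in\Sigma$, the increment $\chi_x(gs)-\chi_x(g)$ is a rational number that depends only on $s$ and the linear part of $\Psi(g)$, which is a power of $\rho$. It differs from $d(s)$ by at most $c_1|\delta|$, for a constant $c_1$. Also, $\chi_x(t^kg)=\chi_x(t^k)+\chi_x(g)$, and
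\begin{equation}\label{eq:chi}
\chi_x(t^{-k}\gamma_0t^l)=(1+\delta\Re\rho)(l-xk).
\end{equation}

An \emph{operation} is a map $f(k)=k\pm1$ or $f(k)=xk$, with $x$ a positive rational. If $f(k)=k\pm1$, then an \emph{$f$-block} is a $\Sigma$-word $t^{\pm1}v\mu$, where $v$ is a word in $a$ and $b$. If $f(k)=xk$, then an \emph{$f$-block} is a $\Sigma$-word $w$ that ends with $\mu$, contains no other $\mu$, and satisfies $\chi_x(w)=0$ and $|\chi_x(v)|\leq1$ for each prefix $v$. In both cases the $f$-blocks are recognised by a finite automaton, since in the second case it suffices to record the value of $\chi_x$ and the linear part of $\Psi$. By considering depths, or by \eqref{eq:chi},
\begin{equation}\label{eq:sound}
\text{if an $f$-block is equal in $G$ to }t^{-k}\gamma_0t^l,\text{ then }l=f(k).
\end{equation}
The next lemma provides a converse.

\begin{lemma}\label{lem:honest}
Given $r$, the following holds for all large enough $N$. Let $k,l\geq N$ be integers such that $x=l/k$ satisfies $|x-1|\leq1/N$. Then $t^{-k}\gamma_0t^l$ is equal to an $r$-sparse block for multiplication by $x$, each prefix $v$ of which satisfies $k+d(v)\geq k/2$.
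\end{lemma}
\begin{proof}
A \emph{site} is an element $t^jv$, where $j\geq0$ and $v$ is a prefix of $\phi^j(a)$. It is \emph{final} if $v=\phi^j(a)$, in which case it equals $at^j$. From a site that is not final we can move \emph{forward}, by multiplying on the right by the next letter of $\phi^j(a)$. We can always move \emph{down}, to $t^jvt=t^{j+1}\phi(v)$, and we can move \emph{up} whenever this reverses a move down. Let $D$ be the greater of the lengths of $\phi(a)$ and $\phi(b)$. If $j\geq1$, then a move up becomes available after fewer than $D$ moves forward. Also, $v=\phi(v')v''$, where $v'$ is a prefix of $\phi^{j-1}(a)$ and $v''$ has length less than $D$. By induction, a site $g$ of depth $j$ is a product of at most $D(j+1)$ elements of $\Sigma$. Hence
\begin{equation}\label{eq:site}
|\chi_x(g)-j|\leq D\eta(j+1),\quad\text{where }\eta=c_1|\delta|\leq c_1/N.
\end{equation}

We start at $t^k$ and, at a site $g$, we write $E=\chi_x(t^{-k}g)=\chi_x(g)-\chi_x(t^k)$. Until we reach a final site, we move down if $E<-2/3$, we move up if $E>2/3$ and that move is available, and otherwise we move forward. For large $N$, induction on the number of moves shows that $|E|\leq2/3+D\eta$ and, by \eqref{eq:site}, that $k/2\leq j\leq2k$. Immediately after a move up or down we have $|E|\leq1/3+\eta$, so any two such moves are separated by at least $r$ moves forward.

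The prefix $\phi^{2k-j}(v)$ of $\phi^{2k}(a)$ is unchanged by moves up or down, and it is lengthened by moves forward. Therefore we reach a final site $at^j$. Appending $\mu$ to our sequence of moves gives a $\Sigma$-word equal to $t^{-k}\gamma_0t^j$ on which $|\chi_x|\leq2/3+(D+1)\eta$. Since $j$ and $l=xk$ are integers, \eqref{eq:chi} shows that $j=l$, provided that $N$ is large. This word is the required block.
\end{proof}

We call the blocks just constructed \emph{standard}. For the identity operation, the standard block is $\phi^k(a)\mu$. For $f(k)=k\pm1$, we define the standard block to be $t^{\pm1}\phi^{k\pm1}(a)\mu$, which equals $t^{-k}\gamma_0t^{k\pm1}$.

A \emph{machine} is a finite directed graph whose edges are labelled by operations. A \emph{computation} is a directed path in the machine together with an integer value at each stage, each value being obtained from the one before by the operation on the edge between them. The following lemma is a form of Minsky's one-register simulation \cite[Chapter~14]{Mi}.

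\begin{lemma}\label{lem:minsky}
Let $W$ be recursively enumerable and let $N\geq1$. There are a machine whose multipliers satisfy $|x-1|\leq1/N$, states $\sigma_0$ and $\sigma_1$, and a computable sequence of computations $\mathbf{c}_n$ from $(\sigma_0,N)$ with the following properties. Every computation from $(\sigma_0,N)$ has all its values at least $N$, and $\mathbf{c}_n$ extends to a computation that ends at $(\sigma_1,N)$ if and only if $n\in W$.
\end{lemma}
\begin{proof}
By Minsky's theorem, there is a two-counter machine which, when started with counters $(2^n,0)$, reaches its stop state $\sigma_1$ with counters $(0,0)$ if and only if $n\in W$. We represent the counters $(u,v)$ by $k=N2^u3^v$. Let $q\in\{2,3\}$. To multiply $k$ by $q$, we multiply by $(j+1)/j$ for $j=N,N+1,\dots,qN-1$ in turn. To divide by $q$, we invert this chain of operations; the values remain integers precisely when $qN$ divides $k$. To certify that $q$ does not divide $k/N$, we choose $h\in\{1,\dots,q-1\}$, add $hN$, divide by $q$, multiply by $q$, and subtract $hN$. These routines implement increments, decrements, and tests for zero.

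Finally, we add a state $\sigma_0$ with a cycle that multiplies by $2$ and an identity edge to the start state. The computation $\mathbf{c}_n$ follows the cycle $2^n$ times and then takes that edge.
\end{proof}

We now gather what we need for the next section. To distinguish it from a path in $\Far$, a directed path in a graph with edges labelled by elements of $G$ will be called a \emph{run}. Its \emph{label} is the product of the labels of its edges.

\begin{proposition}\label{prop:graph}
Let $W$ be recursively enumerable. There are a loxodromic element $\gamma\in G\cap\Gamma$, a finite directed graph $\cA$ with edges labelled by $\Sigma$, a state $q_0$ with no incoming edges, a state $q_1$ with no outgoing edges, an open disc $O_q\subset\Chat$ for each state $q$, and a computable sequence of runs $\pi_n$ from $q_0$, with the following properties.
\begin{enumerate}
\item The set $\Lambda(\langle\gamma\rangle M)$ is nowhere dense.
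\item Letters from $\{a,b\}$ occur with bounded gaps along runs.
\item The closure of $O_q$ is disjoint from $\Lambda(S)$, where $S$ comprises the labels of runs that begin at $q$ and the inverses of labels of runs that end at $q$.
\item We have $O_{q_0}=O_{q_1}$, and $O_q$ meets $s(O_{q'})$ for every edge from $q$ to $q'$ with label $s$.
\item If $n\in W$, then some run to $q_1$ that begins with $\pi_n$ has label $\gamma^j$, with $j\geq1$. If $n\notin W$, then no such run has a label that commutes with $\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\varepsilon>0$ so small that $\Delta\cup s(\Delta')\neq\Chat$ for all $s\in\Sigma$ and all closed discs $\Delta$ and $\Delta'$ of radius $2\varepsilon$. Choose $r\geq2$ as in Lemma~\ref{lem:converge}(ii), for $\varepsilon/3$. Choose $N$ as in Lemma~\ref{lem:honest}, and so large that $\phi^N(a)$ has length at least $2r$. We also require that, whenever $d(g)\geq N/2$, the images under $g^{-1}$ of the two fixed points of $\gamma_0$ are less than $\varepsilon/3$ apart. This is possible by (D3), because $d$ is constant on cosets of $\langle\gamma_0\rangle$. Let
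\[
w_0=\phi^N(a)\mu=t^{-N}\gamma_0t^N,
\]
and let $\gamma$ be a positive power of $w_0$ that lies in $\Gamma$. Then $\langle\gamma\rangle M\subset t^{-N}\langle\gamma_0\rangle M$, so (i) follows from Lemma~\ref{lem:thin}.

Take the machine of Lemma~\ref{lem:minsky} and add an identity loop at each state. Replace each edge, with operation $f$, by a finite automaton with new interior states that spells out exactly the $f$-blocks. Add a chain of edges that spells $w_0$ from a new state $\sigma_0'$ to $\sigma_0$, and another from $\sigma_1$ to a new state $\sigma_1'$. Call the resulting graph $\mathcal{B}$.

A \emph{window} is a pair $(w',w)$ of $\Sigma$-words of length $2r$. It is \emph{good} if $w$ contains $a$ or $b$ and the set
\begin{equation}\label{eq:window}
\Lambda(w'^{-1}M^{-1})\cup\Lambda(wM)
\end{equation}
has diameter less than $\varepsilon$. The states of $\cA$ are the triples $(\sigma,w',w)$, where $\sigma$ is a state of $\mathcal{B}$ and $(w',w)$ is a good window. An edge of $\mathcal{B}$ from $\sigma$ to $\sigma'$ with label $s$ gives an edge from $(\sigma,w',w)$ to $(\sigma',v',v)$ with the same label whenever $w$ begins with $s$ and $v'v$ is obtained from $w'w$ by deleting the first letter and appending a letter. Thus $w'$ and $w$ record the previous and the next $2r$ letters of a run. Let $q_0$ and $q_1$ be the states over $\sigma_0'$ and $\sigma_1'$ whose window consists of the last and the first $2r$ letters of $w_0$. Let $O_q$ be the complement of a closed disc of radius $2\varepsilon$ centred at a point of \eqref{eq:window}, with the point depending only on the window. Properties (ii), (iii), and (iv) are now immediate.

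Consider any computation from $(\sigma_0,N)$. Insert an identity loop before each of its edges, and write down $w_0$ followed by the standard blocks of the resulting computation. Extend this word indefinitely in both directions by standard identity blocks. The result is $r$-sparse, and we claim that all its windows are good. Each block contains $a$ or $b$, so every $2r$ consecutive letters include one of these. Assign an element $g\in G$ to each position in the word, starting with $t^N$ just before the first $w_0$ that we wrote, and multiplying on the right by each letter passed. Then $d(g)\geq N/2$ at every position, and the ends of blocks are assigned elements $\gamma_0^jt^{k_j}$, for $j\in\Z$, with $k_j$ bounded. If $(w',w)$ is the window at the position of $g$, then $\Lambda(wM)$ contains the image under $g^{-1}$ of the attracting fixed point of $\gamma_0$, and $\Lambda(w'^{-1}M^{-1})$ contains that of the repelling fixed point. The claim now follows from our choices of $r$ and $N$.

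Hence each computation from $(\sigma_0,N)$ gives a run in $\cA$ from $q_0$. Extending the computation extends the run, since the next block is a standard identity block in either case. Let $\pi_n$ be the run given by $\mathbf{c}_n$. If $n\in W$, then $\pi_n$ extends to a run to $q_1$ with label $w_0^m$, where $m$ is the number of blocks. By adding identity loops at $\sigma_1$, we can arrange that this is a power of $\gamma$.

Conversely, suppose that a run to $q_1$ begins with $\pi_n$ and has a label that commutes with $\gamma$. The centraliser of $\gamma$ in $G$ is infinite cyclic, so it lies in $F$. It is generated by $w_0$, since the image of $\gamma_0$ in the abelianisation of $F$ is primitive. Hence the label is $t^{-N}\gamma_0^mt^N$ for some $m$. By Lemma~\ref{lem:sync}(ii) and \eqref{eq:sound}, the blocks of the run describe a computation from $(\sigma_0,N)$ to $(\sigma_1,N)$. With the added loops deleted, this computation extends $\mathbf{c}_n$, so $n\in W$.
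\end{proof}

\section{Finite exclusion sets}\label{sec:finite}

In this section we prove Theorem~\ref{thmA} and Corollary~\ref{corB}. We will turn runs into paths in $\Far$ that keep a definite distance from each of their own vertices, unless they close up. This is what allows us to apply Lemma~\ref{lem:large}.

Let $\cA^+$ be the graph $\cA$ of Proposition~\ref{prop:graph} together with a loop $e_0$ at $q_0$ labelled $\gamma^{-1}$. A \emph{cell} is a state or an edge of $\cA^+$, and it is \emph{ordinary} if it is neither $q_0$ nor $e_0$. We equip runs with \emph{frames}: each visit to a state is assigned a conformal or anticonformal map of $\Chat$, in such a way that crossing an edge multiplies the frame on the right by the label of that edge. An edge of the run has the frame of its initial state.

For a cell $c$, let $S_c\subset G$ be the set of all frames of runs that pass through $c$ with frame $1$, and let $\Lambda_c=\Lambda(S_c)$. Let $S(c,c')$ be the set of $g$ such that some run passes through $c$ with frame $1$ and, at a different step, through $c'$ with frame $g$. Then
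\[
S(c,c')\subset S_c\quad\text{and}\quad S(c,c')^{-1}=S(c',c)\subset S_{c'}.
\]
Both $\Lambda_{q_0}$ and $\Lambda_{e_0}$ lie in $\Lambda(\langle\gamma\rangle M)$. If $e$ is an edge from $q$ to $q'$ with label $s$, then $\Lambda_e\subset\Lambda_q\cap s(\Lambda_{q'})$. For ordinary cells we define domains $U_q=O_q$ and $U_e=O_q\cup s(O_{q'})$.

\begin{lemma}\label{lem:ordinary}
Let $c$ be an ordinary cell. Then $\Lambda_c\cap U_c$ is countable. Moreover, $1\notin S(c,c)$, and $g(U_c)$ meets $U_c$ for only finitely many $g\in S(c,c)$.
\end{lemma}
\begin{proof}
Let $S'\subset S_c$ be the set of frames that arise from runs in $\cA$. By Proposition~\ref{prop:graph}(iii), $\Lambda(S')$ is disjoint from the closure of $U_c$. Every element of $S_c$ has the form $g\gamma^j$, with $g\in S'$. Suppose that $g_n\gamma^{j_n}(o)\to\zeta\in\Chat$, where $g_n\in S'$. If infinitely many $g_n$ lie in one coset $g\langle\gamma\rangle$, then $\zeta$ is the image under $g$ of a fixed point of $\gamma$, and there are only countably many such points. Otherwise (D3) shows that $g_n(o)\to\zeta$, so $\zeta\notin U_c$.

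Next, $S(c,c)$ is closed under inversion and contained in $S'$, so the finiteness follows from (D2). Its elements are labels of cycles in $\cA$ and their inverses, and these are not $1$, by Proposition~\ref{prop:graph}(ii) and Lemma~\ref{lem:sync}(i).
\end{proof}

We have no such control over $\Lambda_{e_0}$, and we do not know that its complement is connected. We deal with $e_0$ by choosing its path first and then moving the group into general position.

\begin{lemma}\label{lem:periodic}
After conjugating $G$, and moving the discs $O_q$, by an element of $\PGL_2(\K)$ that commutes with $\gamma$, we can find a vertex $v_0\in O_{q_0}\setminus\Lambda_{q_1}$ and a set $Z$ as in Lemma~\ref{lem:flag}, for paths from $v_0$ to $\gamma^{-1}(v_0)$, such that $Z^*=Z\cup\{v_0\}$ has the following properties.
\begin{enumerate}
\item The sets $\gamma^j(Z^*)$, for $j\in\Z$, are pairwise disjoint.
\item The set $Z^*$ is disjoint from $\Lambda(\langle\gamma\rangle M)$.
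\item If $g\in S(q_0,q_1)$ and $g(v_0)\in Z^*$, then $g=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T\cong\C^*$ be the centraliser of $\gamma$ in $\PGL_2(\C)$. It acts simply transitively on the complement of the fixed points of $\gamma$. Choose a vertex $v_0\in O_{q_0}$ in that complement. In a coordinate in which $\gamma$ is linear, take the open round annulus centred at the origin whose boundary circles pass through $v_0$ and $\gamma^{-1}(v_0)$. Remove from it the finitely many points of the orbit $(G\cap T)(v_0)$, and call the result $U$. If we move either of the two vertices to $\infty$ by an element of $\Gamma$, then $U$ becomes a half-plane with a bounded set removed. Hence both vertices have infinitely many neighbours in $U$. Lemma~\ref{lem:flag} now gives $Z\subset U$, and (i) holds.

Consider those $\tau\in T$ that satisfy
\begin{enumerate}[label=(\alph*)]
\item $\tau(v_0)\in O_{q_0}\setminus\Lambda_{q_1}$, and $\tau(Z^*)$ is disjoint from $\Lambda(\langle\gamma\rangle M)$;
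\item $g\tau(v_0)\notin\tau(Z^*)$ for every $g\in S(q_0,q_1)\setminus T$.
\end{enumerate}
Such elements exist, by Baire's theorem. Indeed, $\tau(v_0)\in O_{q_0}$ for $\tau$ near $1$, the set $\Lambda_{q_1}\cap O_{q_0}$ is countable, and each of the countably many $z\in Z^*$ satisfies $\tau(z)\in\Lambda(\langle\gamma\rangle M)$ only for a nowhere dense set of $\tau$. For (b), write $z=\tau'(v_0)$, with $\tau'\in T$. The equation $g\tau(v_0)=\tau(z)$ says that the distinct M\"obius maps $g$ and $\tau'$ agree at $\tau(v_0)$, so it has at most two solutions $\tau$.

The set of $\tau$ that satisfy (a) and (b) is also open. Condition (a) is open because $Z^*$ is compact, and (D2) shows that, near a point that satisfies (a), only finitely many $g$ can violate (b).

The matrices $\widetilde\gamma+xI$, where $\widetilde\gamma$ is a matrix of $\gamma$ over $R$ and $x\in\K$, represent a dense subset of $T$. So we can choose $\tau\in\PGL_2(\K)$. We replace $G$ by $\tau^{-1}G\tau$ and $O_q$ by $\tau^{-1}(O_q)$, which changes neither $\gamma$ nor $G\cap T$. Then (ii) follows from (a). Property (iii) follows from (b) if $g\notin T$, and from the definition of $U$ if $g\in T$.
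\end{proof}

The conjugated group is still commensurable with $\Gamma$ and contained in $\PGL_2(\K)$. It is residually finite, so it has a normal subgroup $H\subset\Gamma$ of finite index that contains none of the finitely many exceptional elements from Lemma~\ref{lem:ordinary}. We replace $\cA$ by its cover with states $(q,Hg)$, in which an edge with label $s$ leads from $(q,Hg)$ to $(q',Hgs)$. We keep only the states that can be reached from $(q_0,H)$, we rename that state $q_0$, and we attach $e_0$ to it. The states over $q_1$ are called \emph{terminal}. The runs $\pi_n$ lift uniquely. Each cell inherits $S_c$, $\Lambda_c$, and $U_c$ from the cell beneath it, and we now define $S(c,c')$ using runs in the cover. For an ordinary cell $c$ we have $S(c,c)\subset H$, so
\begin{equation}\label{eq:self}
g(U_c)\cap U_c=\varnothing\quad\text{for all }g\in S(c,c).
\end{equation}
To the state $(q,Hg)$, and to each edge that leaves it, we attach the graph $g^{-1}(\Far)$. This depends only on $Hg$, it has the same vertices as $\Far$, and Lemma~\ref{lem:flag} applies to it.

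\begin{lemma}\label{lem:pieces}
We can choose a compact set $Z_c$ disjoint from $\Lambda_c$, for each cell $c$, as follows.
\begin{enumerate}
\item For a state $q$, the set $Z_q$ consists of one vertex $v_q$, and $v_q=v_0$ if $q$ is $q_0$ or terminal.
\item For an edge $e$ from $q$ to $q'$ with label $s$, the set $Z_e$ is as in Lemma~\ref{lem:flag}, for paths from $v_q$ to $s(v_{q'})$ in the graph attached to $e$.
\item If $g\in S(c,c')$ and $g(Z_{c'})$ meets $Z_c$, then $g=1$, one of the two cells is $q_0$, and the other is a terminal state.
\end{enumerate}
\end{lemma}
\begin{proof}
We use $v_0$ for $q_0$ and the terminal states, and $Z$ for $e_0$. Since $S(e_0,q)\subset S(q_0,q)$ for terminal $q$, Lemma~\ref{lem:periodic} shows that (iii) holds among these cells. We treat the remaining cells one at a time, first the states and then the edges. When we come to $c$, let $U_c'$ be obtained from $U_c$ by removing $\Lambda_c$ and all the sets $g(Z_{c'})$ for which $c'$ has been treated and $g\in S(c,c')$. By (D2), these countable compact sets form a locally finite family outside $\Lambda_c$. By Lemma~\ref{lem:ordinary}, then, $U_c'$ is a domain. Any choice of $Z_c\subset U_c'$ preserves (iii), where for $c'=c$ we use \eqref{eq:self}.

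For a state $q$, we choose any vertex $v_q\in U_q'$. For an edge $e$, the vertices $v_q$ and $s(v_{q'})$ lie in $U_e\setminus\Lambda_e$ but not in $U_e'$. By (iii), they are distinct, and neither lies in a removed set $g(Z_{c'})$ for which $c'$ is an edge. The removed sets that come from states are single points. Hence $U_e'$ contains punctured neighbourhoods of both vertices, and we can apply Lemma~\ref{lem:flag} to $U_e'$.
\end{proof}

For each edge $e$, we now fix one of the paths $P_e$ given by Lemma~\ref{lem:flag}. Take any run, with frames chosen so that the frame at each state $(q,Hg)$ lies in $\Gamma^*g$. The images of the paths $P_e$ under their frames join up to form a path in $\Far$, which we call a \emph{model path} of the run. By Lemma~\ref{lem:flag}, we can choose the paths $P_e$ so that their designated flags have distinct sizes, all greater than the modulus of any other letter of any model path. From now on, `flag' refers to these flags and their images.

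Let $\cL$ be the set of words of finite subpaths of model paths and their reversals. It is closed under twists, conjugation, reversal, and taking substrings.

\begin{lemma}\label{lem:language}
There are positive integers $L$ and $C$ with the following properties.
\begin{enumerate}
\item A word lies in $\cL$ if all its substrings of length at most $L$ lie in $\cL$.
\item All letters of words of $\cL$ have modulus at most $C$. If $w\in\cL$ and $[w]\neq0$, then $|1/[w]|\leq C$.
\item If $w\in\cL$ and $[w]=0$, then $w$ or its reversal is a word of a model path of a run from $q_0$ to a terminal state with label $1$.
\item A continued fraction converges if all its substrings lie in $\cL$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that we are shown the five vertices of a flag in a model path or its reversal. The size tells us that it is a flag, and it determines the edge $e$. The adjacencies determine the direction of the run. The frame of $e$ is also determined, because two conformal or anticonformal maps of $\Chat$ are equal if they agree on a set that is not contained in a circle.

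Choose $L$ so that every subpath of a model path with $L-1$ letters contains a flag. We prove (i) by induction on the length of the word $w$. Suppose that this length exceeds $L$, and that $w$ without its last letter and $w$ without its first letter both lie in $\cL$. The two corresponding subpaths of the path of $w$ share a flag. So they come from runs, traversed in the same direction, that pass through the same edge with the same frame. Following one run as far as this edge, and the other thereafter, shows that $w\in\cL$.

For (ii), the bound on the letters is clear. Consider a subpath of a model path or its reversal, with word $w$. Its first vertex belongs to some cell $c$ of the run, and we apply the inverse of the frame of $c$. There are then only finitely many possibilities for the first two vertices $v$ and $v'$, and $v\in Z_c$. The last vertex is $g(y)$, where $y$ is one of the finitely many vertices that we use from some $Z_{c'}$, and either $g=1$ or $g\in S(c,c')$. By (D2), such points do not accumulate at $v$. Now, $[w]$ is the image of the last vertex under one of finitely many maps that send $(v,v')$ to $(0,\infty)$. Hence $[w]$ is either $0$ or bounded away from $0$. If $[w]=0$, then the first and last vertices coincide, and (iii) follows from Lemma~\ref{lem:pieces}(iii), since each $P_e$ is simple.

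For (iv), successive flags in the path of the continued fraction determine successive edges and frames. So a tail of this path is a model path of a run that is infinite forwards, or the reversal of one that is infinite backwards. Let $c_0,c_1,\dotsc$ be the cells in the order in which the path meets them, and let $g_n$ be their frames. After applying a fixed map, we can assume that $g_0=1$. Then $g_n(o)$ converges to a point $\zeta\in\Chat$. This is clear if all but finitely many of the edges are $e_0$. Otherwise only finitely many of them are $e_0$, and Lemma~\ref{lem:converge}(i) applies. Since $g_n^{-1}\in S_{c_n}$ and $Z_{c_n}$ is disjoint from $\Lambda_{c_n}$, it follows from (D1) that the sets $g_n(Z_{c_n})$ shrink to $\zeta$. These sets contain the convergents.
\end{proof}

We can now prove Theorem~\ref{thmA}. Large letters are defined using the constant $C$ of Lemma~\ref{lem:language}.

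\begin{proof}[Proof of Theorem~\ref{thmA}]
Given $n$, we call a run in $\cA$ from $q_0$ \emph{bad} if it is no longer than $\pi_n$ and is not an initial segment of $\pi_n$. Consider the following words:
\begin{enumerate}[label=(\alph*)]
\item the words of length at most $L$ with no large letters that do not lie in $\cL$;
\item the words of model paths of bad runs, and their reversals.
\end{enumerate}
Let $X_n$ consist of those words in this list that have no proper substring in the list. By Lemma~\ref{lem:language}(iii), the word $0$ does not lie in $\cL$. Hence $X_n$ is finite, symmetric, reversible, and without redundancy, and it involves no large letters. The graph $\cA^+$, the paths $P_e$, and the list (a) are finite data over $\K$ that do not depend on $n$, so $X_n$ can be computed from $n$.

Suppose that $n\notin W$. Let $w$ be an $X_n$-free word with no large letters. Then $w\in\cL$, by Lemma~\ref{lem:language}(i). If $[w]=0$, then $w$ comes from a run $e_0^j\pi$, where $\pi$ is a run in $\cA$ from $q_0$ to a terminal state with label $\gamma^j$. No initial segment of $\pi$ is bad, and terminal states have no outgoing edges, so $\pi$ begins with $\pi_n$. This contradicts Proposition~\ref{prop:graph}(v). By Lemma~\ref{lem:language}(ii), we conclude that
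\begin{equation}\label{eq:bounded}
\text{every $X_n$-free word with no large letters is $C$-bounded.}
\end{equation}
An $X_n$-free continued fraction therefore converges by Lemma~\ref{lem:large} if it has infinitely many large letters, and by Lemma~\ref{lem:language}(iv), applied to a tail, if it does not. Thus $X_n$ is an exclusion set.

Suppose now that $n\in W$. By Proposition~\ref{prop:graph}(v), there is a run $e_0^j\pi$ from $q_0$ to a terminal state with label $1$, where $\pi$ begins with $\pi_n$. Its model paths are closed, so a word $s$ of one of them satisfies $[s]=0$. Since $s\in\cL$, it has no substring of type (a). If it had one of type (b), then the flags would show that a bad run occurs within $e_0^j\pi$. That run would be an initial segment of $\pi$, which is impossible. Hence $s$ is $X_n$-free. Deleting the last letter of $s$ gives a word of $\cL$ with nonzero value, so Lemma~\ref{lem:loop} provides a divergent $X_n$-free continued fraction. Thus $X_n$ is not an exclusion set.

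The first statement of the theorem follows on taking $W$ not to be recursive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Suppose that $X\preceq Y$ and $X\neq Y$, and let $j$ be the least length at which $X$ and $Y$ differ. A word of $X$ of length $j$ has no shorter substring in $Y$, since that substring would also lie in $X$. Hence the words of $X$ of length $j$ form a proper subset of those of $Y$. The vector that counts words of each length is therefore lexicographically smaller for $X$ than for $Y$, so there are no infinite descending chains of a given length.

It follows that $X_n$ is an exclusion set if and only if $X\preceq X_n$ for some minimal exclusion set $X$ of the same length, and likewise with minimal reversible exclusion sets. An algorithm that listed either family would thus enumerate the complement of $W$. This is impossible when $W$ is not recursive.
\end{proof}

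We finish this section by explaining why the situation over $\Z$ is different. By \cite[Theorem~B and Lemma~3.1]{SSSZ}, a finite symmetric set $X$ without redundancy is an exclusion set over $\Z$ if and only if no $X$-free word has value $0$. The matrices of $X$-free words form a rational subset of $\SL_2(\Z)$, because the letters that do not appear in $X$ can be produced by iterating a translation. The matrices with upper-left entry $0$ form another. One can decide whether two rational subsets of $\SL_2(\Z)$ meet, by the method of Choffrut and Karhum\"aki \cite{ChKa}.

\section{Exclusion sets of length two}\label{sec:two}

In this section we deduce Theorem~\ref{thmC}. We will split each coefficient into two very large ones that record the nearby letters, and join these by a word of value $0$. If the two halves do not match, then their sum is large, and Lemma~\ref{lem:large} applies.

\begin{proof}[Proof of Theorem~\ref{thmC}]
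Let $X_n$ and $C$ be as in the proof of Theorem~\ref{thmA}, and let $m\geq2$ be at least the length of $X_n$. Let $E_0$ be the set of $X_n$-free words of length $m$ whose letters have modulus at most $4C+4$. We write $b_e$ for the first letter of $e\in E_0$, and $e\to f$ if $f$ is obtained from $e$ by deleting the first letter and appending a letter. Let $E$ be the disjoint union of this directed graph and a copy of it, in which the copy $\bar e$ of $e$ has $b_{\bar e}=\overline{b_e}$. The letters $b_e$ along any directed path in $E$ form an $X_n$-free sequence, and every $X_n$-free continued fraction with letters of modulus at most $4C+4$ arises in this way.

Let $\zeta=2+i$ if $R=\Z[i]$ and $\zeta=3+\omega$ if $R=\Z[\omega]$, so that $\zeta$ and $\bar\zeta$ are not associates. Choose distinct positive integers $j_e$, for $e\in E_0$, and put $k_e=100Cj_e\zeta$ and $k_{\bar e}=\overline{k_e}$. Define
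\[
l_e=b_e-k_e\quad\text{for }e\in E,\qquad x=2C+6,\qquad y=1-x.
\]
Since $0<|b_e|\leq4C+4$, no two of the letters $1$, $2$, $3$, $x$, $y$, $k_e$, $l_e$ are associates, and $k_e+l_f$ is large whenever $e\neq f$. Let $P_0$ consist of the pairs
\[
(k_e,x),\ (x,2),\ (2,2),\ (2,1),\ (1,3),\ (3,y),\ (y,l_e)\quad\text{for }e\in E,\qquad(l_e,k_f)\quad\text{for }e\to f,
\]
and let $P$ be the set of their twists. Let $Y_n$ consist of all letters that do not occur in $P$, together with all pairs of the remaining letters that do not lie in $P$. This is a symmetric set without redundancy, of length two and with finite alphabet, and it can be computed from $n$. We will prove that it is an exclusion set if and only if $n\notin W$.

No two of the letters of $P_0$ are associates, so each $Y_n$-free continued fraction is a twist of one whose consecutive pairs lie in $P_0$. The latter either ends with $2,2,2,\dotsc$, in which case it converges, or has a tail that is a concatenation of \emph{segments}
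\[
(k_e,x,2^{(j)},1,3,y,l_f),\quad j\geq1,
\]
where $2^{(j)}$ denotes $j$ copies of $2$. One checks that
\[
[c,2,1,3,z]=[c-2,z-1],\qquad[c,2,2,1,3,z]=c+z-1,\qquad[c,0,z]=c+z.
\]
It follows that a segment $w$ defines the same M\"obius map $z\mapsto[w,z]$ as its \emph{contraction}, which is
\[
(k_e,x-2,y-1,l_f)\text{ if }j=1,\qquad k_e+l_f\text{ if }j=2,\qquad(k_e,x,2^{(j-3)},y+1,l_f)\text{ if }j\geq3.
\]
When $j=2$ and $e=f$, the contraction is $b_e$. In every other case it begins and ends with a large letter, and all its letters other than the copies of $2$ are large.

If $n\in W$, then Lemma~\ref{lem:loop} gave us a divergent $X_n$-free continued fraction with letters of modulus at most $4C+4$. It is the contraction of a $Y_n$-free continued fraction, whose convergents include its own. Hence $Y_n$ is not an exclusion set.

Suppose that $n\notin W$. Take a $Y_n$-free concatenation of segments, and let $[c_0,c_1,\dotsc]$ be its contraction, with convergents $A_h/B_h$. Each substring of the contraction with no large letters is either $X_n$-free or of the form $2^{(j)}$, so it is $C$-bounded, by \eqref{eq:bounded} in the first case. Either infinitely many $c_h$ are large or some tail is $X_n$-free, so the contraction converges. Furthermore, all its substrings are $(C+1)$-bounded, by Lemma~\ref{lem:large}. This shows that the convergents $A_h/B_h$, for $h\geq1$, are distinct and lie within $C+1$ of $c_0$, so $B_h\to\infty$. It also shows that $|B_{h-1}/B_h|\leq C+1$, because $B_h/B_{h-1}=[c_{h-1},\dots,c_1]$.

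It remains to consider the convergents that were lost in contracting. Each has the form $[c_0,\dots,c_{h-1},z]$, where $z$ is the value of a proper prefix of a segment. By the identities above, the value of a nonempty prefix of $(x,2^{(j)},1,3,y)$ is $0$, is $\infty$, or lies within $2$ of $x$. Hence $z=\infty$ or $|z-k_e|\leq1$, and in either case
\[
\left|[c_0,\dots,c_{h-1},z]-\frac{A_h}{B_h}\right|=\frac{1}{|B_h|^2\,|z-B_{h-1}/B_h|}\leq\frac1{|B_h|^2}.
\]
Therefore the original continued fraction converges, and $Y_n$ is an exclusion set, as required.
\end{proof}

Our results do not settle the questions in \cite{SSSZ} about \emph{finite} exclusion sets of length two, since the sets in Theorem~\ref{thmA} have unbounded length and those in Theorem~\ref{thmC} are infinite. They leave open the possibility that each length, taken on its own, has a finite classification.

\begin{question}
Are there only finitely many minimal exclusion sets over $\Z[i]$ of each length?
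\end{question}

In our examples, as over $\Z$, a finite set that fails to be an exclusion set permits a closed path in the Farey graph. We do not know whether that is always so.

\begin{question}
Let $X$ be a finite symmetric set over $\Z[i]$ without redundancy, and suppose that no $X$-free word has value $0$. Must $X$ be an exclusion set?
\end{question}

\end{document}
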